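# A short proof of uniqueness for Einstein fillings of nearly round homogeneous spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang Li proved that an $\mathrm{Sp}(k+1)$-invariant metric on $S^{4k+3}$ close to the round metric has exactly one conformally compact Einstein filling. We give a short proof. The main observation is that, when two fillings are compared on geodesic spheres of equal area, the distance between the normalized induced metrics is nondecreasing. It tends to zero at infinity, so it vanishes. We also prove the curvature pinching and the extension of symmetries, which the original proof quotes from earlier papers.

## 1. Introduction

Let $g_0$ be the unit round metric on $S^n$, and let $\hat g$ be a smooth metric on $S^n$. A *filling* of $\hat g$ is a Riemannian manifold $(M^{n+1},g)$ with $\operatorname{Ric}_g=-ng$ such that:

* $M$ is the interior of a compact connected manifold $\overline M$ with boundary $S^n$;
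* for a boundary defining function $x$, the metric $x^2g$ extends to a $C^2$ metric on $\overline M$ inducing the conformal class of $\hat g$.

This is the regularity class of [CDLS, LQS], on which Li's proof relies. The topology of $M$ is not prescribed.

**Theorem.** *Let $n\ge3$ be odd, and let $G\subset \mathrm{SO}(n+1)$ be a closed connected subgroup acting transitively on $S^n$. Assume:*

**(K)** *every $G$-invariant vector field on $S^n$ is a Killing field of $g_0$.*

*If $\hat g$ is $G$-invariant and sufficiently close to $g_0$, then any two fillings of $\hat g$ are isometric. In particular, every filling is isometric to the Graham–Lee metric on the ball.*

The $G$-invariant symmetric 2-tensors form a finite-dimensional space $\mathcal S$, so all norms give the same notion of closeness.

**Corollary** ([Li3, Theorem 1.1]). *Let $n=4k+3$ with $k\geq 1$. Let $\hat g$ be the invariant metric on $S^n=\mathrm{Sp}(k+1)/\mathrm{Sp}(k)$ with standard diagonal form*
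$$\hat g=\lambda_1\sigma_1^2+\lambda_2\sigma_2^2+\lambda_3\sigma_3^2+\lambda_4(\sigma_4^2+\dots+\sigma_n^2),$$
*where equal $\lambda_i$ give a round metric. If all ratios $\lambda_i/\lambda_j$ are close enough to $1$, then the Graham–Lee metric is the only filling of $\hat g$, up to isometry.*

*Proof.* After rescaling, $\hat g$ is close to $g_0$, so it suffices to check (K). An invariant vector field on $S^n\subset\mathbb H^{k+1}$ is determined by its value at $e_1$. This value is fixed by $\operatorname{diag}(1,-1,\dots,-1)$, so it equals $e_1\xi$ with $\xi\in\operatorname{Im}\mathbb H$. The field is therefore $y\mapsto y\xi$, which is Killing. ∎

The theorem also contains the uniqueness result for $S^{15}=\mathrm{Spin}(9)/\mathrm{Spin}(7)$ in the appendix of [Li3]. There the isotropy representation has irreducible summands of dimensions $7$ and $8$, so the only invariant vector field is zero.

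### Previous results

Graham and Lee [GL] constructed fillings of all nearly round metrics. I know of two proofs of the Corollary.

Li's proof [Li3] quotes the pinching theorem of Li–Qing–Shi [LQS], the extension of Killing fields from [Wa, Li1], and an explicit system of ODEs derived in [Li2]. It proves monotonicity of ratios of the metric coefficients and a priori estimates at both endpoints. It then estimates the total variation of the difference of two solutions over its intervals of monotonicity, using unique continuation at infinity.

Chang, Ge, Jin and Qing [CGJQ], following [CGQ] for $n=3$, proved the strongest result I know in these dimensions: uniqueness for every metric $C^6$-close to $g_0$, with no symmetry assumption. Their proof combines [LQS], boundary regularity estimates, a compactness theorem for adapted compactifications, and local uniqueness in weighted spaces. We do not recover their non-homogeneous case.

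### What is new

The contribution is the proof. Section 4 replaces the ODE analysis of [Li3] by one first-order bound and one differential inequality. It needs no diagonalization, no explicit Ricci tensor of a homogeneous metric, no case distinctions and no unique continuation. It also needs no compactness theory up to the conformal boundary.

Sections 2 and 3 give short proofs of known facts, so that none of the work is left in [LQS] or [Li1, Li2, Li3].

* Section 2 uses the test function of Dutta–Javaheri [DJ] and the blow-up argument of [An, LQS]. One integration by parts replaces the analysis of the cut locus in [LQS]. Related distance-function arguments appear in [WZ, Lo].
* Section 3 follows the strategy of Wang [Wa] and Li [Li1]. It is carried out with a weighted maximum principle in the spirit of [GL].

### Results used

We use two facts about fillings.

**Existence** ([GL]; see also [Lee, Theorem A]). Every smooth metric sufficiently close to $g_0$ has a filling on the ball. This is used only to name the unique filling.

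**Normal form** ([CDLS, Theorem A] and [Gr]). For odd $n\geq3$, a neighbourhood of infinity in any filling of $\hat g$ is isometric to a collar $(0,x_0]\times S^n$ with
$$g=x^{-2}(dx^2+k_x),\qquad k_x=\hat g+x^2k^{(2)}+O(x^3).\tag{1}$$
Here $k_x$ is smooth up to $x=0$, and $\operatorname{tr}_{\hat g}k^{(2)}=-J$, where $J=\operatorname{Scal}(\hat g)/(2(n-1))$.

The other tools are standard: comparison geometry, Cartan–Hadamard geometry, compactness of noncollapsed Einstein manifolds with bounded curvature (see [Pe, An]), interior elliptic estimates, and the sharp Sobolev inequality on $S^n$.

We write $\Delta=\operatorname{div}\nabla$ and identify vectors with covectors. At a metric with $\operatorname{Ric}=\Lambda g$, the linearization of $g\mapsto 2(\operatorname{Ric}_g-\Lambda g)$ is [Be, Theorem 1.174]
$$h\longmapsto\nabla^*\nabla h-2\mathring Rh-\mathcal L_{\beta h}\,g,\qquad \beta h=-\operatorname{div}h+\tfrac12\,d\operatorname{tr}h.\tag{2}$$
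If $h$ has eigenvalues $h_i$, and $K_{ij}$ are the sectional curvatures in an orthonormal eigenbasis, then $\langle\mathring Rh,h\rangle=\sum_{i\ne j}K_{ij}h_ih_j$.

## 2. Curvature pinching

**Proposition 1** (cf. [LQS]). *Let $0<\varepsilon<1$. If $\hat g$ is sufficiently $C^2$-close to $g_0$, then every filling of $\hat g$ is simply connected and its sectional curvatures satisfy $|K+1|\le\varepsilon$.*

*Proof.* **Step 1: volume.** Fix $\theta\in(0,1)$. We show that, for $\hat g$ close to $g_0$, every ball $B(p,R)$ in a filling has at least $\theta^{n/2}$ times the volume of a hyperbolic ball of radius $R$.

Let $\omega=\operatorname{Vol}(g_0)$. Take $\hat g$ close to $g_0$, and then shrink the collar of the given filling. We may assume that the collar omits $p$, that $J>0$, and that
$$\int_{S^n}\Big(\frac{2}{n-2}|d\psi|_{k_x}^2+J\psi^2\Big)dv_{k_x}\ \ge\ \theta\,\frac n2\,\omega^{2/n}\Big(\int_{S^n}|\psi|^{\frac{2n}{n-2}}dv_{k_x}\Big)^{\frac{n-2}{n}}\tag{3}$$
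for all $x\le x_0$ and all Lipschitz $\psi$. Indeed, for $(k_x,J,\theta)=(g_0,n/2,1)$ this is the sharp Sobolev inequality [LP, §3], and the perturbation changes each term by a factor close to $1$.

On the collar put $r=d(p,\cdot)$, $s=-\log x$ and $u=r-s$. Let $s_0=-\log x_0$. Since $s-s_0$ is the distance to a compact set, $u$ is bounded. Since $r$ is 1-Lipschitz, $u$ is nonincreasing in $s$. Hence $u$ has a pointwise limit $u_\infty$ on $S^n$. Put
$$A=\int_{S^n}e^{-nu_\infty}dv_{\hat g}>0.$$
We have $dv_g=e^{ns}ds\,dv_{k_x}$, and $B(p,R)$ meets the collar in $\{s-R<-u\}$. Dominated convergence in the variable $s-R$ gives
$$e^{-nR}\operatorname{Vol}B(p,R)\to A/n\qquad(R\to\infty).$$
In hyperbolic space this limit is $2^{-n}\omega/n$. By Bishop–Gromov monotonicity it therefore suffices to prove
$$A\ge\theta^{n/2}\,2^{-n}\omega.\tag{4}$$

By (1), $\Delta s=n+Jx^2+O(x^3)$. Laplacian comparison gives $\Delta r\le n\coth r$ in the sense of distributions. Thus
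$$\Delta u\le x^2\big(2ne^{-2u}-J+O(x)\big).\tag{5}$$
Since $|\nabla r|=|\nabla s|=1$ almost everywhere,
$$\langle\nabla u,\nabla r\rangle=\tfrac12|\nabla u|^2=-\langle\nabla u,\nabla s\rangle.\tag{6}$$

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Set
$$\chi=\zeta(s-s_0)\,\zeta(R-r),\qquad\varphi=\chi\, e^{-(n-2)r}.$$
We cut off with $s$ on the inside and with $r$ on the outside because (6) then gives $\langle\nabla u,\nabla\chi\rangle\le0$. Consequently
$$-\langle\nabla u,\nabla\varphi\rangle\ge\tfrac{n-2}2\,\varphi|\nabla u|^2.$$
Testing (5) against the compactly supported Lipschitz function $\varphi\geq0$ yields
$$\int\varphi\Big(\frac{n-2}2|\nabla u|^2+Jx^2\Big)dv_g\le\int\varphi\, x^2\big(2ne^{-2u}+O(x)\big)dv_g.$$

Put $\psi=e^{-(n-2)u/2}$, so that $\varphi x^2dv_g=\chi\psi^2ds\,dv_{k_x}$. Keeping only the derivatives tangent to $S^n$, we obtain
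$$\iint\chi\Big(\frac2{n-2}|d\psi|^2_{k_x}+J\psi^2\Big)dv_{k_x}ds\le2n\iint\chi e^{-nu}dv_{k_x}ds+O(1)$$
as $R\to\infty$. For a constant $c$ independent of $R$, we have $\chi=1$ when $s_0+2\le s\le R-c$ and $\chi=0$ when $s\ge R+c$. Apply (3) on the slices $s_0+2\le s\le R-c$, divide by $R$, and let $R\to\infty$. This gives
$$\theta\,\frac n2\,\omega^{2/n}A^{\frac{n-2}n}\le2nA,$$
which is (4).

**Step 2: curvature.** Suppose that there are fillings $(M_i,g_i)$ of metrics $\hat g_i\to g_0$ that violate $|K+1|\le\varepsilon$. By (1), the norm of the Weyl tensor of $g_i$ tends to zero at infinity. It therefore attains its maximum $w_i$ at some point $p_i$. As $g_i$ is Einstein, the $w_i$ are bounded away from zero.

The Einstein metrics $w_ig_i$ have uniformly bounded curvature, and they are uniformly noncollapsed by Step 1. A subsequence of $(M_i,w_ig_i,p_i)$ thus converges smoothly to a complete manifold with $\operatorname{Ric}=-nc\,g$, where $c=\lim w_i^{-1}\geq0$. The limit has $|W|=1$ at its base point.

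By Step 1 with $\theta\to1$, balls in the limit have at least the volume of balls in the simply connected space of constant curvature $-c$. The equality case of Bishop's inequality forces constant curvature. This contradicts $|W|=1$.

**Step 3: topology.** By the Cartan–Hadamard theorem, the universal cover of $M$ is diffeomorphic to $\mathbb R^{n+1}$. The collar is simply connected, so its preimage consists of $|\pi_1(M)|$ disjoint copies. Each copy is closed and noncompact with compact frontier, and hence contains the exterior of a large ball. There can only be one such copy. ∎

From now on $\varepsilon\le1/50$, and $\hat g$ is a $G$-invariant metric for which Proposition 1 applies. We rescale $\hat g$ to have the same volume as $g_0$.

By Hessian comparison, the principal curvatures of a geodesic sphere of radius $r$ lie between the values of $c\coth(cr)$ at $c=1-\varepsilon$ and $c=1+\varepsilon$. The function $c\coth(cr)-c=2c/(e^{2cr}-1)$ decreases in $c$. So the shape operator $S$ satisfies
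$$(\coth r-\varepsilon)I\le S\le(\coth r+\varepsilon)I.\tag{7}$$

## 3. Symmetry

**Lemma 2.** *Let $Y$ be a Killing field of $\hat g$. Let $X_0$ be a smooth vector field on $M$ that equals $(0,Y)$ near infinity in the collar. Then $g$ has a Killing field $X$ with $|X-X_0|_g=O(x^2)$.*

*Proof.* Let $r$ be the distance from any point and put $b_\alpha=(\cosh r)^{-\alpha}$ for $\alpha>0$. This function is smooth, and comparable to $x^\alpha$ on the collar. We have $b_\alpha'=-\alpha\tanh(r)\,b_\alpha$ and $b_\alpha''\le\alpha^2b_\alpha$. Hence (7) gives
$$\Delta b_\alpha\le-\alpha(n-n\varepsilon-\alpha)b_\alpha.$$
If $T$ is a tensor field and $|T|/b_\alpha$ has a positive interior maximum, then at that point Kato's inequality gives
$$\langle\nabla^*\nabla T,T\rangle\ge-|T|\,\Delta|T|\ge\alpha(n-n\varepsilon-\alpha)|T|^2.\tag{8}$$

Let $P=\nabla^*\nabla+n$. The Ricci identity shows that $PV=\beta(\mathcal L_Vg)$ for every vector field $V$. By (1), the tensor $\mathcal L_{X_0}g=x^{-2}\mathcal L_Yk_x$ is smooth up to $x=0$. So this tensor and its covariant derivative have $g$-norm $O(x^2)$. In particular, $|PX_0|\le c\,b_2$ for some $c$.

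Since $P$ is positive, we can solve $PZ_j=-PX_0$ on $\{r\le j\}$ with zero boundary values. At a positive maximum of $|Z_j|/b_2$, inequality (8) gives $n|Z_j|\le|PX_0|$. Thus $|Z_j|\le c\,b_2/n$ everywhere.

The manifold $M$ has bounded geometry. By interior estimates, a subsequence of the $Z_j$ converges locally smoothly to a field $Z$ with
$$PZ=-PX_0,\qquad |Z|+|\nabla Z|=O(b_2).$$

Put $X=X_0+Z$ and $h=\mathcal L_Xg$. Then $\beta h=0$ and $|h|=O(b_2)$. Being a Lie derivative of $g$, the tensor $h$ solves the linearized Einstein equation. So $\nabla^*\nabla h=2\mathring Rh$ by (2), and
$$\langle\nabla^*\nabla h,h\rangle=2|h|^2-2(\operatorname{tr}h)^2+2\sum_{i\ne j}(K_{ij}+1)h_ih_j\le(2+2n\varepsilon)|h|^2.$$
If $h\not\equiv0$, then $|h|/b_{3/2}$ attains a positive maximum, and (8) gives
$$\tfrac32\big(n-n\varepsilon-\tfrac32\big)\le2+2n\varepsilon.$$
This is false for $n\ge3$ and $\varepsilon\le1/50$. Hence $h=0$. ∎

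**Proposition 3.** *There are a point $o\in M$ and geodesic polar coordinates $M\setminus\{o\}\cong(0,\infty)\times S^n$ in which*
$$g=dr^2+f(r)^2\gamma(r).$$
*Here $f>0$, each $\gamma(r)$ is a $G$-invariant metric with the volume form of $g_0$, and $\gamma(r)\to\hat g$ as $r\to\infty$.*

*Proof.* Say that an isometry $\tilde a$ of $M$ *extends* $a\in G$ if
$$d\big(\tilde a(x,y),(x,ay)\big)\to0\quad\text{as }x\to0,\text{ uniformly in }y.$$
An extension is unique. Indeed, for two extensions, $z\mapsto d(\tilde az,\tilde a'z)$ is a convex function on the Cartan–Hadamard manifold $M$ that tends to zero at infinity. Also, a product of extensions extends the product.

Let $Y$ belong to the Lie algebra of $G$, and let $\Phi_\tau$ be the flow of the Killing field $X$ from Lemma 2. The curve $\tau\mapsto\Phi_{-\tau}(x,\exp(\tau Y)y)$ has speed $|X-X_0|=O(x^2)$. So $\Phi_\tau$ extends $\exp(\tau Y)$.

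Thus $a\mapsto\tilde a$ is an isometric action of $G$ on $M$. It is smooth, because in the coordinates $a=\exp(\tau_1Y_1)\cdots\exp(\tau_mY_m)$ it is a composition of flows. By Cartan's fixed point theorem it fixes a point $o$.

For $y\in S^n$, the curve $c_y(r)=(x_0e^{-r},y)$ is a unit-speed geodesic ray. Let $\ell_y$ be the unique unit-speed ray from $o$ that stays at bounded distance from $c_y$. Uniqueness gives $\tilde a\ell_y=\ell_{ay}$. By (1), a $g$-ball of fixed radius about $(x,y)$ has diameter $O(x)$ in the compactified metric. Hence $\ell_y(r)\to(0,y)$ as $r\to\infty$.

It follows that $y\mapsto\ell_y'(0)$ is an injective equivariant map from $S^n$ to the unit sphere of $T_oM$. As $G$ is transitive on $S^n$, this map is smooth and has constant rank. It is therefore a diffeomorphism. In the polar coordinates $(r,y)\mapsto\ell_y(r)$ we have $g=dr^2+g_r$, with $g_r$ invariant.

In these coordinates $X=(0,Y)$. So Lemma 2 and (1) give
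$$x(\ell_y(r))^2\,g_r(Y_y,Y_y)=\big(x^2|X|_g^2\big)(\ell_y(r))\longrightarrow\hat g(Y_y,Y_y).$$
The vectors $Y_y$ exhaust $T_yS^n$, so $g_r$ converges to $\hat g$ up to scale. Now define $f$ by $f^n=\operatorname{Vol}(g_r)/\operatorname{Vol}(g_0)$ and put $\gamma=f^{-2}g_r$. ∎

## 4. Comparing spheres of equal area

We give $\mathcal S$ the pointwise inner product of $g_0$, which is independent of the point. In this section, constants $C$ depend only on $n$ and $G$.

### 4.1. The equations

Let a prime denote $d/dr$. The shape operator of the spheres about $o$ is $S=\kappa I+S_0$, where $\kappa=f'/f$ and $S_0=\frac12\gamma^{-1}\gamma'$ is trace-free. The radial and tangential Einstein equations are
$$\operatorname{tr}S'+\operatorname{tr}(S^2)=n,\qquad S'+(\operatorname{tr}S)S=f^{-2}\gamma^{-1}\operatorname{Ric}(\gamma)+nI.\tag{9}$$
By (7), $|\kappa-\coth r|\le\varepsilon$ and $|S_0|\le\sqrt n\,\varepsilon$. As $r\to0$ we have $f/r\to1$, and hence $f'\to1$.

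Thus $t=\log f$ maps $(0,\infty)$ diffeomorphically onto $\mathbb R$. We regard $\gamma$ as a function of $t$ and write a dot for $d/dt$. Put
$$\mu=\frac1{1+e^{2t}},\qquad\rho(\gamma)=\frac{\operatorname{Scal}(\gamma)}{n(n-1)},\qquad q(\gamma,\dot\gamma)=\frac{|\dot\gamma|_\gamma^2}{4n(n-1)},$$
and let $E(\gamma)$ be twice the trace-free Ricci tensor of $\gamma$. The functions $\rho$ and $E$ are smooth near $g_0\in\mathcal S$, with $\rho(g_0)=1$ and $E(g_0)=0$.

Since $S_0=\frac\kappa2\gamma^{-1}\dot\gamma$, the first equation in (9) and the trace of the second read
$$\kappa'+\kappa^2=1-(n-1)\kappa^2q,\qquad\kappa'+n\kappa^2=n+(n-1)\rho f^{-2}.\tag{10}$$
Subtracting them gives
$$(1-q)f'^2=f^2+\rho.\tag{11}$$
The first equation in (10) also gives $f''\le f$. Since $f'>0$, the quantity $f'^2-f^2$ is nonincreasing, and so
$$f'^2\le1+f^2.\tag{12}$$
Finally, multiply the trace-free part of the second equation in (9) by $2f^2\gamma$ and use (10):
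$$f'^2\big(\ddot\gamma-\dot\gamma\gamma^{-1}\dot\gamma\big)+\big(nf^2+(n-1)\rho\big)\dot\gamma=E(\gamma).\tag{13}$$

### 4.2. The a priori bound

**Lemma 4.** *Let $\eta>0$. If $\varepsilon$ and $|\hat g-g_0|$ are small enough in terms of $\eta$, $n$ and $G$, then for all $t\in\mathbb R$*
$$|\gamma-g_0|\le\eta,\qquad|\dot\gamma|\le\eta\sqrt\mu.$$

*Proof.* Since $\gamma(t)\to\hat g$, there is a maximal interval $(t_0,\infty)$, with $t_0\ge-\infty$, on which $\rho>1/2$. On this interval, (11) and (12) give $f'^2>1/2$ and
$$q\le1-\frac{f^2+\rho}{1+f^2}=(1-\rho)\mu.\tag{14}$$
Hence $|\dot\gamma|_\gamma\le Ce^{-t}$. We also have $|\dot\gamma|_\gamma=2|S_0|f/f'\le C\varepsilon e^t$. Therefore
$$\int_{t_0}^\infty|\dot\gamma|_\gamma\,dt\le C\int_{\mathbb R}\min\{\varepsilon e^t,e^{-t}\}\,dt=2C\sqrt\varepsilon.$$
It follows that
$$e^{-2C\sqrt\varepsilon}\,\hat g\le\gamma(t)\le e^{2C\sqrt\varepsilon}\,\hat g\qquad(t>t_0).$$
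So on this interval $\gamma$ is as close to $g_0$, and $\rho$ as close to $1$, as we wish. Maximality forces $t_0=-\infty$. The bound on $\dot\gamma$ now follows from (14). ∎

### 4.3. Positivity of the linearization

Let $L:\mathcal S\to\mathcal S$ be the derivative of $E$ at $g_0$.

**Lemma 5.** *If $w\in\mathcal S$ has $g_0$-trace-free part $h$, then $\langle Lw,w\rangle\ge2|h|^2$.*

*Proof.* Scale invariance gives $Lg_0=0$. The vector field $\beta h$ is invariant, so $\mathcal L_{\beta h}g_0=0$ by (K). On the unit sphere $\mathring Rh=-h$. Since $E(\gamma)$ is the trace-free part of $2(\operatorname{Ric}(\gamma)-(n-1)\gamma)$, formula (2) gives
$$Lw=Lh=\nabla^*\nabla h+2h.$$
This tensor is trace-free. Pair it with $w$, average over $S^n$, and integrate by parts. ∎

### 4.4. Proof of the Theorem

We choose $\eta$ below in terms of $n$ and $G$ only. Lemma 4 and Proposition 1 then determine $\varepsilon$ and the required closeness of $\hat g$ to $g_0$.

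Use (11) to eliminate $f'$ from (13). Since $(f^2+\rho)^{-1}=\mu/(1+\mu(\rho-1))$, we obtain an equation for $\gamma$ alone:
$$\ddot\gamma+n\dot\gamma=Q(\gamma,\dot\gamma)+\mu H(\mu,\gamma,\dot\gamma).\tag{15}$$
Here, with $q=q(\gamma,v)$ and $\rho=\rho(\gamma)$,
$$Q(\gamma,v)=v\gamma^{-1}v+nqv,\qquad H(\mu,\gamma,v)=(1-q)\,\frac{E(\gamma)+\rho v}{1+\mu(\rho-1)}.$$

Both maps are smooth for $\mu\in[0,1]$ and $(\gamma,v)$ near $(g_0,0)$ in $\mathcal S\times\mathcal S$. The map $Q$ is a sum of terms quadratic and cubic in $v$. At $(g_0,0)$ we have $\partial_\gamma H=L$ and $\partial_vH=\mathrm{Id}$ for every $\mu$. Hence, on the convex set $\{|\gamma-g_0|\le\eta,\ |v|\le\eta\sqrt\mu\}$,
$$|\partial_\gamma Q|\le C\eta\mu,\qquad|\partial_vQ|\le C\eta\sqrt\mu,\qquad|\partial_\gamma H-L|+|\partial_vH-\mathrm{Id}|\le C\eta.\tag{16}$$

Let $\gamma_1(t)$ and $\gamma_2(t)$ come from two fillings of $\hat g$, and put $w=\gamma_1-\gamma_2$. By Lemma 4, both pairs $(\gamma_i,\dot\gamma_i)$ lie in this convex set. Subtract the two copies of (15) and use (16):
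$$\big|\ddot w+(n-\mu)\dot w-\mu Lw\big|\le C\eta\big(\mu|w|+\sqrt\mu\,|\dot w|\big).\tag{17}$$

The metrics $\gamma_1$ and $\gamma_2$ have the same volume form, so
$$0=\log\frac{\det\gamma_1}{\det\gamma_2}=\int_0^1\operatorname{tr}\big((\gamma_2+\tau w)^{-1}w\big)\,d\tau.$$
Thus $|\operatorname{tr}_{g_0}w|\le C\eta|w|$. For small $\eta$, Lemma 5 then gives $\langle Lw,w\rangle\ge|w|^2$.

Set $D=\frac12|w|^2$. By (17), for small $\eta$,
$$\ddot D+(n-\mu)\dot D\ \ge\ |\dot w|^2+\mu|w|^2-C\eta\big(\mu|w|^2+\sqrt\mu\,|w||\dot w|\big)\ \ge\ 0.$$
The function $m=e^{(n-1)t}\sqrt{1+e^{2t}}$ satisfies $\dot m=(n-\mu)m$, so $m\dot D$ is nondecreasing. As $t\to-\infty$ we have $m\to0$, while $\dot D$ stays bounded by Lemma 4. Therefore $\dot D\ge0$ on $\mathbb R$.

But $D\ge0$, and $D\to0$ as $t\to+\infty$ because both $\gamma_i$ tend to $\hat g$. Hence $D\equiv0$, that is, $\gamma_1(t)=\gamma_2(t)$ for all $t$.

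By (11), $f'$ is now the same function of $t$ for both fillings. So is $r$, since $dr/dt=e^t/f'$ and $r\to0$ as $t\to-\infty$. The two metrics therefore agree in the polar coordinates of Proposition 3. This identification extends over the centres as a distance-preserving bijection, and so it is a smooth isometry. Since the Graham–Lee metric is a filling of $\hat g$, every filling is isometric to it. ∎
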